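\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Wo}{\mathring{W}_2^1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}

\begin{document}

\title{A short proof of the uniform resolvent convergence for a
waveguide with frequently alternating boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Laplacian in a strip, on one side of which short
Dirichlet and Neumann segments alternate periodically. Borisov and
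Cardone estimated the distance between its resolvent and that of the
Dirichlet Laplacian in the norm of operators from $L_2$ into $W_2^1$.
We give a short elementary proof of their theorem, with their constant
and for every ratio of the lengths of the segments. It uses no
boundary layer and no regularity theory. The argument yields a better
rate of convergence, and it also applies to the band functions.}
\end{quote}

\section{Introduction}

A planar waveguide with windows is described by the Laplacian in a
strip, with the Neumann condition on the windows and the Dirichlet
condition elsewhere. When the windows are short and closely spaced,
one arrives at a problem of boundary homogenization. For bounded
domains it has long been known that the windows disappear in the limit
unless the Dirichlet segments between them are extremely short, see
\cite{C}, \cite{FHY}.

Borisov and Cardone \cite{BC} established this effect for the infinite
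strip in the sense of the uniform resolvent convergence. Let the
Dirichlet segments have length $2\e\eta$ and repeat with period
$\e\pi$. Their main theorem \cite[Th.~2.1]{BC} bounds the difference
of the perturbed and homogenized resolvents, acting from $L_2$ into
$W_2^1$, by $9\e^{1/4}|\ln\sin\eta|^{1/4}$. The proof first describes
the singularities of the perturbed solution at the ends of the
windows. This is used to show that the product of the solution and an
explicit boundary layer function is an admissible test function. The
resulting bound for the trace is then combined with a $W_2^2$-estimate
for the homogenized solution.

Later work dealt with more general problems. Borisov, Bunoiu and
Cardone \cite[Th.~2.2]{BBC} obtained the bound
$C\e^{1/4}(|\ln\sin\eta|+\cos\eta)^{1/4}$ for magnetic operators and
non-periodic alternation. Sharapov \cite{S} treated higher dimensions.
For the related problem of a strip perforated along a curve, Borisov,
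Cardone and Durante \cite[Th.~2.1]{BCD} proved the bound
$C\e^{1/2}(|\ln\eta|^{1/2}+1)$, using local estimates near the holes
and the $W_2^2$-regularity of the limiting problem. Neither of these
two bounds gives that of \cite{BC} if $\eta$ tends to $\pi/2$ quickly.
Operator estimates in both $W_2^1$ and $L_2$ for general planar
problems with alternating conditions can be found in \cite{BK},
\cite{BS}.

Our aim is a simple proof of the theorem of \cite{BC}. At the spectral
parameter zero, the difference $w$ of the perturbed and homogenized
solutions with right-hand side $g$ is harmonic. The proof amounts to
the chain
\begin{equation*}
\|w\|_{L_2(\Om)}^2\leqslant\frac{\pi}{3}\|w\|_{L_2(\partial\Om)}^2
\leqslant\mu\|\nabla w\|_{L_2(\Om)}^2=\mu\,(g,w)_{L_2(\Om)},\qquad
\mu=\pi^2\e\ln\frac{\pi}{2\eta},
\end{equation*}
where $\Om$ is the strip. The first inequality comes from the
convexity of $\sinh$. The second comes from integrating $\nabla w$
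along two arcs and a segment. No auxiliary function, cut-off or
$W_2^2$-estimate is needed, and one computation covers all
$\eta\in(0,\pi/2)$.

The tools have classical origins. The description of the difference of
two inverse operators by harmonic functions belongs to the
Birman--Krein--Vishik theory, see \cite{AS}; for related arguments on
rates of convergence to Dirichlet operators see \cite{BB}. Averaging
over a family of paths is the length--area method \cite[Ch.~4]{A}.
Friedrichs and trace inequalities for functions vanishing on small
sets are a standard tool in boundary homogenization, cf.\ \cite{CKP},
\cite{BCD}. In view of \cite{BCD}, \cite{BK}, \cite{BS}, we also claim
no novelty for the improved powers of $\e$. What we contribute is the
reduction of the theorem to the above chain, and a choice of paths
which gives an explicit trace constant vanishing as $\eta\to\pi/2$.

The paper is organized as follows. Section~2 contains the statements.
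The main theorem is proved in Section~3. In Section~4 we apply the
same argument on the periodicity cell.

\section{Statement of the problem and the main results}

Throughout the paper the small parameter $\e$ and the number
$\eta=\eta(\e)$ satisfy
\begin{equation}\label{2.1}
0<\e\leqslant 1,\qquad 0<\eta<\frac{\pi}{2}.
\end{equation}
Let $\Om:=\mathbb{R}\times(0,\pi)$, let $\Ga_-$ and $\Ga_+$ be the
lines $x_2=0$ and $x_2=\pi$, and let
\begin{equation*}
\gamma_\e:=\{x\in\Ga_-:\ |x_1-\e\pi m|<\e\eta\ \text{for some}\
m\in\mathbb{Z}\}.
\end{equation*}
We write $\Wo(\Om,\Sigma)$ for the space of functions in $W_2^1(\Om)$
whose trace vanishes on $\Sigma$. The form
$(\nabla u,\nabla v)_{L_2(\Om)}$, taken on
$\Wo(\Om,\Ga_+\cup\gamma_\e)$ and on $\Wo(\Om,\partial\Om)$, defines
self-adjoint operators $\cH_\e$ and $\cH_0$ in $L_2(\Om)$,
respectively. We put
\begin{equation*}
\mu:=\pi^2\e\ln\frac{\pi}{2\eta}.
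\end{equation*}

\begin{theorem}\label{th1}
For all $\e$ and $\eta$ as in (\ref{2.1}) we have
\begin{align}
&\|(\cH_\e-\iu)^{-1}-(\cH_0-\iu)^{-1}\|_{L_2(\Om)\to L_2(\Om)}
\leqslant\mu,\label{2.2}
\\
&\|(\cH_\e-\iu)^{-1}-(\cH_0-\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om)}
\leqslant(\mu+\mu^2)^{1/2},\label{2.3}
\\
&\|(\cH_\e-\iu)^{-1}-(\cH_0-\iu)^{-1}\|_{L_2(\Om)\to W_2^1(\Om)}
\leqslant 9\,\e^{1/4}|\ln\sin\eta|^{1/4}.\label{2.4}
\end{align}
\end{theorem}

Inequality (\ref{2.4}) is Theorem~2.1 of \cite{BC}. It is stated there
for small $\e$ under the assumption
\begin{equation}\label{2.5}
\e\ln\eta(\e)\to0,\qquad\e\to+0,
\end{equation}
which we need only to make the right-hand sides tend to zero. Under
this assumption (\ref{2.3}) is stronger than (\ref{2.4}), since by
(\ref{3.7}) below
\begin{equation}\label{2.6}
\mu=o\big(\e^{1/2}|\ln\sin\eta|^{1/2}\big),\qquad\e\to+0.
\end{equation}

\begin{remark}
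The proof in \cite{BC} uses the bound $|X|\leqslant|\ln\sin\eta|$ for
the function $X=\ln|\sin z+(\sin^2z-\sin^2\eta)^{1/2}|-
\operatorname{Im}z$. This bound fails for $\eta$ close to $\pi/2$,
because $X=\ln(1+\cos\eta)$ at $z=\pi/2$. Theorem~\ref{th1} shows that
(\ref{2.4}) is nevertheless correct in that range.
\end{remark}

Our second statement is a by-product of the method. Let
$\Om_\e:=(-\frac{\e\pi}{2},\frac{\e\pi}{2})\times(0,\pi)$ be the
periodicity cell. For $\tau\in[-1,1)$ let $\cH_\e^{(p)}(\tau)$ be the
self-adjoint operator in $L_2(\Om_\e)$ with the quadratic form
\begin{equation*}
\Big\|\Big(\iu\frac{\partial}{\partial x_1}-\frac{\tau}{\e}\Big)u
\Big\|_{L_2(\Om_\e)}^2
+\Big\|\frac{\partial u}{\partial x_2}\Big\|_{L_2(\Om_\e)}^2.
\end{equation*}
The form is defined on the functions in $W_2^1(\Om_\e)$ which are
periodic in $x_1$ and vanish on
$(\Ga_+\cup\gamma_\e)\cap\partial\Om_\e$. The eigenvalues
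$\lambda_1(\tau,\e)\leqslant\lambda_2(\tau,\e)\leqslant\ldots$ of this
operator are the band functions of $\cH_\e$. Let $\cQ$ be the operator
$-d^2/dx_2^2$ on $(0,\pi)$ with Dirichlet conditions. By
$\cQ^{-1}\oplus0$ we mean the operator in $L_2(\Om_\e)$ which acts as
$\cQ^{-1}$ on the functions independent of $x_1$ and vanishes on their
orthogonal complement.

\begin{theorem}\label{th2}
Assume (\ref{2.1}), and let $0<\delta<1$, $|\tau|<1-\delta$. Then
\begin{gather}
\Big\|\Big(\cH_\e^{(p)}(\tau)-\frac{\tau^2}{\e^2}\Big)^{-1}
-\cQ^{-1}\oplus0\Big\|_{L_2(\Om_\e)\to L_2(\Om_\e)}
\leqslant\frac{4\mu+\e^2}{4\delta},\label{2.7}
\\
0\leqslant\frac{\tau^2}{\e^2}+n^2-\lambda_n(\tau,\e)\leqslant
n^4\,\frac{4\mu+\e^2}{4\delta},\qquad n\geqslant1.\label{2.8}
\end{gather}
\end{theorem}

By (\ref{2.6}), under the assumption (\ref{2.5}) this contains
Theorems~2.3 and~2.4 of \cite{BC} for fixed $\delta$ and small $\e$.
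The complete asymptotic expansion for the bottom of the spectrum
\cite[Th.~2.5]{BC} is a separate result, which we do not treat.

\section{Estimates for the resolvent of $\cH_\e$}

Here we prove Theorem~\ref{th1}, starting with two lemmas. In this
section $\|\cdot\|$ and $(\cdot,\cdot)$ without a subscript refer to
$L_2(\Om)$.

\begin{lemma}\label{lm1}
Every $u\in\Wo(\Om,\gamma_\e)$ satisfies
\begin{equation*}
\|u\|_{L_2(\Ga_-)}^2\leqslant 3\pi\e\ln\frac{\pi}{2\eta}\,
\|\nabla u\|^2.
\end{equation*}
\end{lemma}

\begin{proof}
Put
\begin{equation*}
R:=\frac{\e\pi}{2},\qquad q:=\frac{2\eta}{\pi},\qquad
\ell:=\ln\frac1q,\qquad\alpha:=1-q\leqslant\ell.
\end{equation*}
In polar coordinates consider the sector
$S:=\{0<r<R,\ 0<\theta<\alpha\}\subset\Om$. First let $u$ be any
function smooth in $\overline{S}$. Then
$\|\nabla u\|_{L_2(S)}^2=\int_0^R\big(r^{-1}A(r)+B(r)\big)\di r$,
where
\begin{equation*}
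A(r):=\int_0^\alpha|u_\theta(r,\theta)|^2\di\theta,\qquad
B(r):=r\int_0^\alpha|u_r(r,\theta)|^2\di\theta.
\end{equation*}
We go from the point $(qr,0)$ to $(r,0)$ along an arc, the ray of
angle $\theta\in(0,\alpha)$, and another arc:
\begin{equation*}
u(r,0)-u(qr,0)=\int_0^\theta u_\theta(qr,t)\di t
+\int_{qr}^r u_r(\rho,\theta)\di\rho-\int_0^\theta u_\theta(r,t)\di t.
\end{equation*}
We apply the Cauchy--Schwarz inequality, noting that
$2\theta+\int_{qr}^r\rho^{-1}\di\rho\leqslant3\ell$, and then average
over $\theta$. This gives
\begin{equation}\label{3.1}
|u(r,0)-u(qr,0)|^2\leqslant3\ell\Big(A(qr)+A(r)
+\frac1\alpha\int_{qr}^rB(\rho)\di\rho\Big).
\end{equation}
Now we integrate (\ref{3.1}) over $r\in(0,R)$. Since
$1\leqslant R/r$ and the measure $\mathrm{d}r/r$ is dilation
invariant, each of the first two terms in the brackets contributes at
most $R\int_0^Rr^{-1}A(r)\di r$. In the third term
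$\rho<r<\rho+\alpha R$, so by Fubini's theorem it contributes at most
$R\int_0^RB(\rho)\di\rho$. Hence
\begin{equation}\label{3.2}
\int_0^R|u(r,0)-u(qr,0)|^2\di r\leqslant
6R\ell\,\|\nabla u\|_{L_2(S)}^2.
\end{equation}
By density and the continuity of the trace, (\ref{3.2}) holds for all
$u\in W_2^1(S)$.

If $u$ vanishes on $\gamma_\e$, then $u(qr,0)=0$ in (\ref{3.2}),
because $qR=\e\eta$. The sector $S$, its mirror image in the
$x_2$-axis, and their shifts by $(\e\pi m,0)$, $m\in\mathbb{Z}$, are
disjoint, and their horizontal sides cover $\Ga_-$. Summing
(\ref{3.2}) over these sectors proves the lemma.
\end{proof}

\begin{lemma}\label{lm2}
If $w\in\Wo(\Om,\Ga_+)$ is harmonic in $\Om$, then
$\|w\|^2\leqslant\frac{\pi}{3}\|w\|_{L_2(\Ga_-)}^2$.
\end{lemma}

\begin{proof}
Let $k$ be real, $y''=k^2y$ on $(0,\pi)$, and $y(\pi)=0$. Then
$y(t)=y(0)\sinh k(\pi-t)/\sinh k\pi$ if $k\neq0$, and $y$ is linear if
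$k=0$. As $\sinh$ is convex on $[0,+\infty)$, in both cases
$|y(t)|\leqslant(1-t/\pi)|y(0)|$, and so
\begin{equation}\label{3.3}
\int_0^\pi|y(t)|^2\di t\leqslant\frac{\pi}{3}|y(0)|^2.
\end{equation}
For almost every $k$ this applies to $y=\widehat{w}(k,\cdot)$, where
$\widehat{w}$ is the Fourier transform of $w$ in $x_1$. It remains to
integrate over $k$ and use Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The operators $\cH_\e$ and $\cH_0$ are positive definite because of
the Dirichlet condition on $\Ga_+$. For $g\in L_2(\Om)$ let
\begin{equation*}
w:=\cH_\e^{-1}g-\cH_0^{-1}g\in\Wo(\Om,\Ga_+\cup\gamma_\e).
\end{equation*}
For each $\phi\in\Wo(\Om,\partial\Om)$ we have
$(\nabla w,\nabla\phi)=(g,\phi)-(g,\phi)=0$. Thus $w$ is harmonic, and
the choice $\phi=\cH_0^{-1}g$ shows that
$\|\nabla w\|^2=(\nabla\cH_\e^{-1}g,\nabla w)=(g,w)$. By the two
lemmas,
\begin{equation*}
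\|w\|^2\leqslant\frac{\pi}{3}\|w\|_{L_2(\Ga_-)}^2
\leqslant\mu\|\nabla w\|^2\leqslant\mu\|g\|\,\|w\|.
\end{equation*}
Therefore
\begin{equation}\label{3.4}
\|w\|\leqslant\mu\|g\|,\qquad\|\nabla w\|^2\leqslant\mu\|g\|^2.
\end{equation}

We move the spectral parameter from $0$ to $\iu$ in the usual way. For
$j\in\{0,\e\}$ put
\begin{equation}\label{3.5}
\cR_j:=(\cH_j-\iu)^{-1},\qquad\cT_j:=\cH_j\cR_j=I+\iu\cR_j.
\end{equation}
Then
\begin{equation}\label{3.6}
\cR_\e-\cR_0=\cR_\e\cT_0-\cT_\e\cR_0
=\cT_\e(\cH_\e^{-1}-\cH_0^{-1})\cT_0.
\end{equation}
By the spectral theorem, $\cT_0$ and $\cT_\e$ are contractions in
$L_2(\Om)$. Since $\cT_\e$ commutes with $\cH_\e^{1/2}$, it is also a
contraction for the norm $\|\nabla w\|=\|\cH_\e^{1/2}w\|$ on
$\Wo(\Om,\Ga_+\cup\gamma_\e)$. So (\ref{3.4}) and (\ref{3.6}) give
(\ref{2.2}) and (\ref{2.3}).

It remains to compare the constants. Let $L:=|\ln\sin\eta|$ and
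$s:=(\e L)^{1/2}$, so that the right-hand side of (\ref{2.4}) is
$9s^{1/2}$. We have $\tan(\eta/2)\leqslant2\eta/\pi$ by convexity, and
$\cos^2\eta=1-\mathrm{e}^{-2L}\leqslant2L$. Hence
\begin{equation}\label{3.7}
\mu\leqslant\pi^2\e\ln\frac{1+\cos\eta}{\sin\eta}
\leqslant\pi^2\e\big(L+\sqrt{2L}\big)=\pi^2s\big(s+\sqrt{2\e}\big).
\end{equation}
If $s\leqslant1/9$, then $\mu\leqslant18s\leqslant2$ and
$\mu+\mu^2\leqslant54s$, so (\ref{2.4}) follows from (\ref{2.3}). If
$s>1/9$, then $9s^{1/2}>3$ and (\ref{2.4}) is trivial, because
\begin{equation*}
\|\cR_j\|_{L_2(\Om)\to W_2^1(\Om)}^2\leqslant
\sup_{\lambda\geqslant0}\frac{1+\lambda}{1+\lambda^2}\leqslant2,
\qquad j\in\{0,\e\}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Some upper bound on $\e$ is necessary for (\ref{2.4}). Let
$\e\to+\infty$ with the length $\e(\pi-2\eta)$ of the windows fixed.
Then $s\to0$. On the other hand, $\cH_\e^{-1}-\cH_0^{-1}$ dominates
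the corresponding non-negative difference for a single window, whose
norm is positive and independent of $\e$. The operators
$\cT_j^{-1}=I-\iu\cH_j^{-1}$ are uniformly bounded, so by (\ref{3.6})
the left-hand side of (\ref{2.4}) does not tend to zero.
\end{remark}

\section{Estimates for the resolvent of $\cH_\e^{(p)}(\tau)$}

To prove Theorem~\ref{th2} we repeat the argument with Fourier series
in place of the Fourier transform. Now $\|\cdot\|$ and $(\cdot,\cdot)$
refer to $L_2(\Om_\e)$.

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\mathfrak{a}$ be the form of
$\cA_\e:=\cH_\e^{(p)}(\tau)-\tau^2/\e^2$. Writing
$u=(\e\pi)^{-1/2}\sum_{m\in\mathbb{Z}}u_m(x_2)
\mathrm{e}^{2\iu mx_1/\e}$, we get
\begin{equation*}
\mathfrak{a}[u,u]=\sum_{m\in\mathbb{Z}}\int_0^\pi
\big(|u_m'|^2+k_m^2|u_m|^2\big)\di x_2,\qquad
k_m^2:=\frac{4m(m+\tau)}{\e^2}\geqslant\frac{4\delta m^2}{\e^2}.
\end{equation*}
In particular, $\mathfrak{a}[u,u]\geqslant\delta\|\nabla u\|^2$, and
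$\cA_\e$ is positive definite. Let $\cA_0$ be the operator given by
the restriction of $\mathfrak{a}$ to the functions vanishing on both
horizontal sides of $\Om_\e$. It is the orthogonal sum of the
operators $\cQ+k_m^2$, and hence
\begin{equation}\label{4.1}
\|\cA_0^{-1}-\cQ^{-1}\oplus0\|_{L_2(\Om_\e)\to L_2(\Om_\e)}
\leqslant\frac{\e^2}{4\delta}.
\end{equation}

For $g\in L_2(\Om_\e)$ the function $w:=\cA_\e^{-1}g-\cA_0^{-1}g$ is
$\mathfrak{a}$-orthogonal to the form domain of $\cA_0$. Thus
$\mathfrak{a}[w,w]=(g,w)$ and $w_m''=k_m^2w_m$, $w_m(\pi)=0$. We apply
(\ref{3.3}) to each $w_m$, and (\ref{3.2}) to the sector $S$ and its
mirror image, both of which lie in $\Om_\e$. This yields
\begin{equation*}
\|w\|^2\leqslant\frac{\pi}{3}\|w\|_{L_2(\Ga_-\cap\partial\Om_\e)}^2
\leqslant\mu\|\nabla w\|^2\leqslant\frac{\mu}{\delta}\mathfrak{a}[w,w]
\leqslant\frac{\mu}{\delta}\|g\|\,\|w\|.
\end{equation*}
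So $\|w\|\leqslant\mu\delta^{-1}\|g\|$, and together with (\ref{4.1})
this proves (\ref{2.7}).

Put $\nu_n:=\lambda_n(\tau,\e)-\tau^2/\e^2>0$. The minimax principle
with the trial functions $\sin x_2,\ldots,\sin nx_2$ gives
$\nu_n\leqslant n^2$. The numbers $\nu_n^{-1}$ and $n^{-2}$ are the
$n$-th largest eigenvalues of the compact non-negative operators
$\cA_\e^{-1}$ and $\cQ^{-1}\oplus0$. By the same principle they differ
by at most the right-hand side of (\ref{2.7}). Since
$n^2-\nu_n\leqslant n^4(\nu_n^{-1}-n^{-2})$, we obtain (\ref{2.8}).
\end{proof}

\end{document}
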